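\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemm}[teor]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}

\begin{document}

\title[Isolated singularities of the Aronsson equation]
{Isolated singularities of the Aronsson equation: a proof without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let \(n\ge 2\) and let \(H\) be a uniformly convex \(C^2\) Hamiltonian. We give a short proof of Julin's theorem that a non-negative solution of the Aronsson equation \(\A_H(u)=0\) is asymptotic to a general cone at every non-removable isolated singularity. The case of infinity harmonic functions is due to Savin, Wang and Yu. We work with the subdifferential of \(u\) at the singular point and show, by comparison with a cone centered at a nearby point, that it fills out a level set of \(H\). The proof starts from the definition of a viscosity solution and needs no blow-up limits and no classification of global solutions.
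\end{abstract}

\maketitle

\section{Introduction}

The Aronsson equation
\begin{equation}\label{aronsson}
 \A_H(u)=D^2u\,DH(Du)\cdot DH(Du)=0
\end{equation}
is the Euler--Lagrange equation of the functional \(\|H(Du)\|_{L^\infty}\). For \(H(p)=\frac12|p|^2\) it is the infinity Laplace equation, which goes back to Aronsson \cite{Ar} and was placed in the framework of viscosity solutions by Jensen \cite{Je}. Crandall, Evans and Gariepy \cite{CEG} characterized infinity harmonic functions by comparison with cones. Gariepy, Wang and Yu \cite{GWY} did the same for \eqref{aronsson}, using the general cones
\[
 C_k^H(x)=\max_{H(p)=k}p\cdot x,\qquad k>0 .
\]

Bhattacharya \cite{Bh} proved that a non-negative infinity harmonic function has a limit at an isolated singularity. Savin, Wang and Yu \cite{SWY} then proved that it is asymptotic to a cone there, unless the singularity is removable. Julin \cite{Ju} extended both results to \eqref{aronsson} under the following assumptions, which we keep throughout, together with \(n\ge2\):
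\begin{itemize}
\item[(H1)] \(H\in C^2(\R^n)\);
\item[(H2)] \(H\ge0\) and \(H(0)=0\);
\item[(H3)] \(\alpha I\le D^2H\le\beta I\) for some constants \(0<\alpha\le\beta\).
\end{itemize}
We write \(\hat H(p)=H(-p)\). Julin's two theorems read as follows.

\begin{teor}\label{limit}
If \(u\ge0\) is a viscosity solution of \eqref{aronsson} in \(B_R(x_0)\setminus\{x_0\}\), then \(b=\lim_{x\to x_0}u(x)\) exists and is finite.
\end{teor}

\begin{teor}\label{main}
Let \(u\) and \(b\ge 0\) be as in Theorem \ref{limit}, and set \(u(x_0)=b\). Then exactly one of the following holds:
\begin{itemize}
\item[(i)] \(u\) is a viscosity solution of \eqref{aronsson} in \(B_R(x_0)\);
\item[(ii)] there is \(k>0\) such that, as \(x\to x_0\), either
\[
 u(x)=b+C_k^H(x-x_0)+o(|x-x_0|)
\]
or
\[
 u(x)=b-C_k^{\hat H}(x-x_0)+o(|x-x_0|).
\]
\end{itemize}
\end{teor}

Our purpose is to give a simpler proof of Theorem \ref{main}, including Theorem \ref{limit}, on which it depends. The proofs in \cite{SWY} and \cite{Ju} rest on a rigidity theorem for Lipschitz functions on the whole space, which is applied to blow-up limits. The theorem of \cite{SWY} is also the tool by which Hong and Zhao \cite{HZ} obtain cone asymptotics in exterior domains. In \cite{Ju} one first uses an extension property to find a segment along which \(u\) has maximal slope, and then blows up. The limit is replaced by the least member of a class of global supersolutions, which is homogeneous. This function is shown to be positive on a half-space, then to be \(C^1\) near its contact set with the cone, and finally to equal the cone.

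We stay with \(u\) itself. Suppose that \(x_0=0\), \(u(0)=0\), and \(u\) is not a supersolution at the origin, and let \(P\) be the subdifferential of \(u\) there. Whenever \(u(x)\ge C_k^H(x)\), with \(x\) small and \(k\) above a fixed threshold, the cone
\[
 y\mapsto C_k^H(x)-C_k^H(x-y)
\]
touches \(u\) from below at the origin. Its vertex is at \(x\), so it is differentiable at the origin, and its gradient there belongs to \(P\). This one observation gives both halves of the asymptotic formula. It bounds \(u\) from above by \(C_L^H\), where \(L=\sup_PH\). It also lets us move inside \(P\) along any smooth path on which \(H\) decreases at a positive rate, down to the threshold. In dimension \(n\ge2\) such paths reach every direction, and this gives the lower bound.

Some of the ingredients have close relatives in \cite{Ju}. A cone with vertex at \(x\) that passes through the origin is used there for the homogeneous global function (Step 2 of the proof of Lemma 5.4), and a linear minorant is derived from an infinite ray of maximal slope (Lemma 5.3). Our chain of small steps in \(P\) takes over the role of the differentiation of \(H(Dw)\) in Step 3 of the same proof. The difference is that we make the comparison before any limit is taken, and use it to produce subgradients. Section 2 contains known material, with proofs included, and Section 3 is a shortened form of the Harnack argument of \cite{Bh,Ju}.

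\medskip
\textbf{Outline of this paper.} Section 2 collects the facts about general cones, and Section 3 contains the proof of Theorem \ref{limit}. Three lemmas on the behavior of \(u\) at a singular point are proved in Section 4. Theorem \ref{main} is deduced from them in Section 5.

\section{Preliminaries}

A continuous function \(u\) is a \emph{viscosity subsolution} of \eqref{aronsson} if \(\A_H(\varphi)(x)\ge0\) whenever \(\varphi\) is \(C^2\) and \(u-\varphi\) has a local maximum at \(x\). It is a \emph{supersolution} if \(\A_H(\varphi)(x)\le0\) at every local minimum of \(u-\varphi\), and a \emph{solution} if it is both. The Hamiltonian \(\hat H\) also satisfies (H1)--(H3), and
\begin{equation}\label{symmetry}
 \A_{\hat H}(-\varphi)=-\A_H(\varphi),\qquad C_k^{\hat H}(x)=C_k^H(-x).
\end{equation}
Thus passing from \((u,H)\) to \((-u,\hat H)\) exchanges subsolutions and supersolutions. From now on \(C_k=C_k^H\) and \(B_r=B_r(0)\).

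By (H2) we have \(DH(0)=0\), and Taylor's formula gives
\begin{equation}\label{taylor}
 \frac\alpha2|p-q|^2\le H(p)-H(q)-DH(q)\cdot(p-q)\le\frac\beta2|p-q|^2 .
\end{equation}
In particular \(\frac\alpha2|p|^2\le H(p)\le\frac\beta2|p|^2\) and \(DH(q)\cdot q\ge H(q)\). Note that \(C_k(x)\) is also the maximum of \(p\cdot x\) over the convex body \(\{H\le k\}\).

\begin{prop}\label{cones}
Let \(k>0\).
\begin{itemize}
\item[(i)] We have \(\sqrt{2k/\beta}\,|x|\le C_k(x)\le\sqrt{2k/\alpha}\,|x|\), and \(C_k\le C_l\le\frac lkC_k\) for \(l\ge k\). In particular \(C_k(x)\) is continuous in \((k,x)\).
\item[(ii)] Let \(x\ne0\) and \(H(q)=k\). Then \(C_k(x)=q\cdot x\) if and only if \(x\) is a positive multiple of \(DH(q)\). There is exactly one such \(q=q(x)\).
\item[(iii)] \(C_k\in C^2(\R^n\setminus\{0\})\) and \(DC_k(x)=q(x)\).
\end{itemize}
\end{prop}

\begin{proof}
Part (i) follows from the quadratic bounds on \(H\) and from \(H(tp)\le tH(p)\) for \(0\le t\le1\).

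A maximizer \(q\) satisfies \(DH(q)=\lambda x\) by Lagrange's rule, and \(\lambda>0\) since \(q\cdot x\) and \(q\cdot DH(q)\) are positive. Conversely, if \(DH(q)=\lambda x\) with \(\lambda>0\), then \eqref{taylor} gives \(x\cdot(p-q)<0\) for all \(p\neq q\) with \(H(p)\le k\). This proves (ii).

The system \(DH(q)=\lambda x\), \(H(q)=k\) has an invertible linearization in \((q,\lambda)\), because \(D^2H>0\). Hence \(q(x)\) is \(C^1\). Differentiating \(H(q(x))=k\) gives \(x\cdot\partial_iq(x)=0\), so \(D(q(x)\cdot x)=q(x)\).
\end{proof}

The next statement is the comparison with general cones of \cite{GWY}. Under (H1)--(H3) it has a short proof.

\begin{prop}\label{comparison}
Let \(u\) be a solution of \eqref{aronsson} in a bounded open set \(V\), and let \(z\notin V\), \(c\in\R\) and \(k>0\).
\begin{itemize}
\item[(i)] If \(\psi(y)=c+C_k(y-z)\) and \(\limsup(u-\psi)\le0\) at each point of \(\partial V\), then \(u\le\psi\) in \(V\).
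\item[(ii)] If \(\psi(y)=c-C_k(z-y)\) and \(\liminf(u-\psi)\ge0\) at each point of \(\partial V\), then \(u\ge\psi\) in \(V\).
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{symmetry} it suffices to prove (i), and we may take \(z=0\), \(c=0\). Suppose that \(\sup_V(u-C_k)>\eta>0\). The set \(W=\{u-C_k\ge\eta\}\) is a compact subset of \(V\). Put \(\varphi=C_k-\epsilon (C_k)^2\). For small \(\epsilon>0\) the function \(u-\varphi\) attains its maximum over \(V\) at a point \(x\in W\). There, with \(q=DC_k(x)\),
\[
 DH(D\varphi)=DH(q)+O(\epsilon),\qquad
 D^2\varphi=(1-2\epsilon C_k)D^2C_k-2\epsilon\,q\otimes q ,
\]
where the error is uniform on \(W\). The vector \(DH(q)\) is parallel to \(x\), and \(D^2C_k(x)x=0\) by homogeneity. Therefore
\[
 \A_H(\varphi)(x)=-2\epsilon\,\big(q\cdot DH(q)\big)^2+O(\epsilon^2)\le-2\epsilon k^2+O(\epsilon^2).
\]
This is negative for small \(\epsilon\), which is impossible for a subsolution.
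\end{proof}

Letting \(k\to0\) in (i), we obtain the maximum principle.

\section{Proof of Theorem \ref{limit}}

Let \(x_0=0\) and \(K=\sqrt{\beta/\alpha}\). If \(v\ge0\) is a solution in \(B_s(z)\setminus\{z\}\) and \(m\) is a real number with \(0<m\le\liminf_{y\to z}v(y)\), then
\begin{equation}\label{growth}
 v(y)\ge m\Big(1-\frac{K|y-z|}{s}\Big)\qquad\text{for }0<|y-z|<s .
\end{equation}
Indeed, choose \(k\) with \(\sqrt{2k/\beta}=m/s\). The cone \(m-C_k(z-y)\) is non-positive on \(\partial B_s(z)\), so it lies below \(v\) by Proposition \ref{comparison}. Now use the upper bound for \(C_k\).

Set \(b=\liminf_{x\to0}u(x)\). Then \(b<\infty\), since otherwise \eqref{growth} would hold for \(v=u\), \(z=0\), \(s=R\) and every \(m>0\).

Fix \(\epsilon>0\). The solution \(v=u-b+\epsilon\) is positive in a punctured ball about the origin. For small \(r\) and \(|z|=r\), estimate \eqref{growth} in \(B_r(z)\) gives \(v(y)\ge v(z)/2\) whenever \(|y-z|\le r/(2K)\). Any two points of \(\partial B_r\) are joined along a great circle by \(N=\lceil2\pi K\rceil\) such steps, so
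\[
 \max_{\partial B_r}v\le2^N\min_{\partial B_r}v .
\]
By the definition of \(b\), the minimum is at most \(2\epsilon\) for a sequence of radii decreasing to zero. The maximum principle in the annuli between these spheres gives \(\limsup_{x\to0}v(x)\le2^{N+1}\epsilon\). As \(\epsilon\) is arbitrary, \(\limsup_{x\to0}u(x)\le b\). \qed

\section{Lemmas}

In this section \(u\in C(B_R)\), \(u(0)=0\), and \(u\) is a solution in \(B_R\setminus\{0\}\) which is not a supersolution in \(B_R\). No sign condition is imposed. There is then a \(C^2\) function \(\varphi\) such that
\[
 \varphi(0)=0,\qquad \varphi\le u\ \text{ near }0,\qquad \A_H(\varphi)(0)>0 .
\]
Let
\[
 P=\Big\{p\in\R^n \;\Big|\; \liminf_{y\to0}\frac{u(y)-p\cdot y}{|y|}\ge0\Big\}
\]
be the subdifferential of \(u\) at the origin. It contains \(p_0=D\varphi(0)\). Since \(\A_H(\varphi)(0)\ne0\), we have \(p_0\ne0\), and so \(k_0=H(p_0)>0\).

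The first lemma is the only place where the failure of the equation is used. Its proof is a version of the usual passage from comparison with cones to a viscosity inequality, cf.\ \cite{CEG,GWY}.

\begin{lemm}\label{gap}
There are \(0<\delta<\rho<R\) and \(0<\ell<k_0\) such that
\begin{equation}\label{boundary}
 u(y)\ge u(x)-C_\ell(x-y)\qquad\text{for }|x|<\delta,\ |y|=\rho .
\end{equation}
\end{lemm}

\begin{proof}
By continuity in \((\ell,x)\) and compactness of the sphere, it is enough to find \(\rho\) with \(u(y)>-C_{k_0}(-y)\) for all \(|y|=\rho\). If there is none, we find \(\rho_j\to0\) and unit vectors \(e_j\to e\) with
\[
 \varphi(-\rho_je_j)\le u(-\rho_je_j)\le-\rho_jC_{k_0}(e_j).
\]
Expanding \(\varphi\) and dividing by \(\rho_j\), we get
\[
 0\le C_{k_0}(e_j)-p_0\cdot e_j\le-\frac{\rho_j}{2}\,D^2\varphi(0)e_j\cdot e_j+o(\rho_j).
\]
Hence \(C_{k_0}(e)=p_0\cdot e\) and \(D^2\varphi(0)e\cdot e\le0\). By Proposition \ref{cones}(ii), \(e\) is a multiple of \(DH(p_0)\). This contradicts \(\A_H(\varphi)(0)>0\).
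\end{proof}

We fix these \(\delta\), \(\rho\) and \(\ell\). The following lemma is the key to the proof.

\begin{lemm}\label{touch}
If \(k\ge\ell\), \(0<|x|<\delta\) and \(u(x)\ge C_k(x)\), then \(DC_k(x)\in P\).
\end{lemm}

\begin{proof}
Let \(\psi(y)=C_k(x)-C_k(x-y)\). Then \(\psi(0)=u(0)\) and \(\psi(x)\le u(x)\). For \(|y|=\rho\), \eqref{boundary} gives
\[
 \psi(y)\le u(x)-C_\ell(x-y)\le u(y).
\]
Proposition \ref{comparison}(ii) in \(B_\rho\setminus\{0,x\}\) shows that \(\psi\le u\) in \(B_\rho\). Since \(\psi\) is differentiable at the origin, \(DC_k(x)=D\psi(0)\in P\).
\end{proof}

\begin{lemm}\label{spread}
If \(p\in P\) and \(\ell\le H(q)<H(p)\), then \(q\in P\).
\end{lemm}

\begin{proof}
\textbf{Step 1.} Assume in addition that \(DH(q)\cdot(p-q)>0\). Let \(k=H(q)\) and \(x=tDH(q)\). Since \(p\in P\), for small \(t>0\) we have
\[
 u(x)\ge p\cdot x-o(t)\ge q\cdot x=C_k(x).
\]
By Proposition \ref{cones} and Lemma \ref{touch}, \(q=DC_k(x)\in P\).

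\smallskip
\textbf{Step 2.} In general we join \(p\) to \(q\) by steps of this kind. For \(|e|=1\) and \(k>0\) there is a unique \(r=r(e,k)>0\) with \(H(re)=k\). It is a \(C^1\) function of \((e,k)\), because \(DH(re)\cdot e>0\). As \(n\ge2\), there is a smooth path \(e(t)\), \(0\le t\le1\), on the unit sphere from \(p/|p|\) to \(q/|q|\). Put
\[
 k(t)=(1-t)H(p)+tH(q),\qquad \gamma(t)=r\big(e(t),k(t)\big)\,e(t).
\]
Then \(\gamma\) is a \(C^1\) path from \(p\) to \(q\) with \(H(\gamma(t))=k(t)\ge\ell\). Let \(\Lambda=\max|\gamma'|\) and \(q_j=\gamma(j/N)\). If \(N\) is large, \eqref{taylor} gives
\[
 DH(q_j)\cdot(q_{j-1}-q_j)\ge\frac{H(p)-H(q)}{N}-\frac{\beta\Lambda^2}{2N^2}>0,
 \qquad j=1,\dots,N .
\]
Starting from \(q_0=p\) and applying Step 1 \(N\) times, we reach \(q_N=q\in P\).
\end{proof}

\section{Proof of Theorem \ref{main}}

Let \(x_0=0\) and subtract \(b\) from \(u\), so that \(u\in C(B_R)\) and \(u(0)=0\). Non-negativity is no longer needed. Suppose that (i) fails, and assume first that \(u\) is not a supersolution in \(B_R\). We are then in the setting of Section 4.

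Choose \(M\) so large that \(u\le C_M\) on \(\partial B_\rho\). Comparison in \(B_\rho\setminus\{0\}\) gives \(u\le C_M\) in \(B_\rho\), so \(P\) is bounded. Hence
\[
 L=\sup_{p\in P}H(p)
\]
is finite, and \(L\ge k_0>\ell\). We show that \(u(x)=C_L(x)+o(|x|)\).

Let \(k>L\) and \(0<|x|<\delta\). Since \(H(DC_k(x))=k\), the vector \(DC_k(x)\) is not in \(P\). Lemma \ref{touch} then forces \(u(x)<C_k(x)\). Letting \(k\to L\), we obtain
\begin{equation}\label{upper}
 u\le C_L\qquad\text{in }B_\delta .
\end{equation}

By Lemma \ref{spread}, \(P\) contains \(\{\ell\le H<L\}\), whose closure contains the compact set \(\{H=L\}\). Given \(\epsilon>0\), we can therefore choose a finite set \(F\subset P\) such that every point of \(\{H=L\}\) is within distance \(\epsilon\) of \(F\). For all sufficiently small \(x\),
\begin{equation}\label{lower}
 u(x)\ge\max_{q\in F}q\cdot x-\epsilon|x|\ge C_L(x)-2\epsilon|x| .
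\end{equation}
Together, \eqref{upper} and \eqref{lower} give the first formula in (ii), with \(k=L\).

If instead \(u\) is not a subsolution in \(B_R\), we apply what has just been proved to \(-u\) and \(\hat H\). This gives the second formula in (ii).

Finally, (ii) excludes (i). If \(u=C_k+o(|x|)\) and \(p\ne0\) is small, then \(\varphi(x)=p\cdot x+|x|^2\) touches \(u\) from below at the origin, while \(\A_H(\varphi)(0)=2|DH(p)|^2>0\). The other case is symmetric. \qed

\end{document}
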